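# Positive Heegaard Genus Is Not Bounded by Heegaard Genus

Claude

*Autonomous unpublished manuscript*

**0. Introduction.** A Heegaard diagram $(S;X,Y)$ of a closed, orientable 3-manifold $M$ is *positive* if $S$ and the two systems of attaching curves can be oriented so that every crossing has sign $+1$. Such diagrams go back to Montesinos [Mo]. Every $M$ has one, since a negative crossing can be removed at the price of a handle. So besides the Heegaard genus $hg(M)$ there is the *positive Heegaard genus* $phg(M)$, the least genus of a positive diagram.

Hempel [H] asked how these are related, and in particular whether their difference can be arbitrarily large. He showed that for Seifert manifolds with orientable base it is at most two and is not always zero. He also observed that one more generator and one more relator make any finite presentation positive, so presentations alone cannot detect a large difference. We have found no results in the literature beyond the Seifert case. We show that $phg$ is not bounded by any function of $hg$.

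**Theorem A.** *There are closed hyperbolic 3-manifolds of Heegaard genus two whose positive Heegaard genus is arbitrarily large.*

Two is the least genus for which this can happen. The cause is seen most clearly in surface bundles. Let $F$ be a closed, orientable surface of genus $g\ge2$, and let $M(\phi)$ be the mapping torus of an orientation preserving homeomorphism $\phi$ of $F$. Then $hg(M(\phi))\le 2g+1$.

**Theorem B.** *Let $\phi$ be pseudo-Anosov. If its invariant foliations are orientable, then $phg(M(\phi^n))$ is bounded. If they are not, then $phg(M(\phi^n))\to\infty$.*

Both theorems come from a general criterion. Let $cl(\phi)$ be the least $K\ge1$ for which there are graphs $G_0,G_1,\dots,G_K=\phi(G_0)$ with the following properties. Each fills $F$ and has at most $K$ edges. Consecutive ones can be isotoped so that any edge of the one crosses any edge of the other always in the same direction.

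**Theorem C.** *On any set of pseudo-Anosov homeomorphisms of $F$, the function $phg(M(\phi))$ is bounded if and only if $cl(\phi)$ is bounded.*

The difficulty is that the gluing map of a positive diagram may largely cancel inside the manifold. In sections 1 and 2 we introduce a class of "tame" gluings, which includes the positive ones. In section 3 we show that tameness survives cancellation in a compression body. In section 4 we take a simplest description of $M$ by tame gluings, and in section 5 we show that incompressible surfaces of bounded genus avoid its gluing surfaces. Theorems C and B are proved in section 6, and Theorem A in section 7. Section 8 has some remarks.

That a complicated gluing is a barrier to small surfaces is a familiar principle [Ha], [BS], [L]. Our "anchored" curves are modelled on Li's distance of an amalgamation [L]. The surgery arguments in 2.3 and 3.1 are adapted from Przytycki and Sisto [PS] and from Masur and Minsky [MM3].

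**1. Preliminaries.** We argue with sequences. Choose a nonprincipal ultrafilter on the positive integers. Every object may depend on an index $n$, usually suppressed, and assertions are to hold for almost all $n$. An object is *fixed* if it does not depend on $n$. A number is *bounded* if it has a bound independent of $n$. Thus an object with finitely many possible values is fixed. A bound valid for every choice of some objects is uniform, since we may make the worst choice for each $n$.

Surfaces are compact, orientable, and of fixed type. We use the following terms for a connected surface $Z$.

- $\xi(Z)=3g-3+b$, where $g$ is the genus and $b$ the number of boundary components.
- A *curve* is a nontrivial, nonperipheral simple closed curve. A *multicurve* is a nonempty set of disjoint, nonparallel curves.
- For $\xi(Z)\ge1$, the *curve graph* joins curves which meet at most twice. Curves are *near* if their distance in it is bounded. An essential arc misses some curve, so the term applies to arcs as well.
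- A *graph* is a graph in $\operatorname{Int}Z$ with a bounded number of edges. A *frame* is a graph which fills, that is, which meets every curve.
- Two graphs are *close* if they can be isotoped to meet in boundedly many points. A curve close to a frame is *short* for it.
- Two transverse graphs are *coherent* if they can be subdivided into boundedly many oriented edges so that each edge of one meets each edge of the other with constant sign. We use the same word for graphs isotopic to such a pair.

There are only finitely many graphs with a given number of edges, up to homeomorphism. Hence a graph close to a frame can be made to run boundedly many times along its edges. In particular, curves short for the same frame are near.

For graphs $X$ and $I$, let $X(I)$ be obtained from $X\cup I$ by discarding the trivial arcs of $X-I$ and all but one arc of each parallel family. This is a graph, and it fills the same subsurface as $X\cup I$. We may put back any bounded number of the discarded arcs.

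**1.1 Lemma.** *(1) Coherent curves are still coherent in minimal position.*

*(2) If a frame $G$ is coherent with $G'$, so is every graph close to $G$.*

*(3) Coherent graphs $G,G'$ lie in coherent frames. If $G'$ is a frame it need not be enlarged.*

*Proof.* Removing a bigon deletes two crossings and preserves the signs and orders of the others. This gives (1). For (2), run the graph along the edges of $G$. For (3), add to both graphs boundedly many edges in the complement of $G\cup G'$, so that the union fills. Then take $G'(G)$ and $G(G')$, pushed slightly apart. If $G'$ already fills, take $G'(G)$ and $G'$. ∎

A *tame structure* on $Z$ is a class of frames under the equivalence relation generated by coherence. Thus the chains are of fixed length. The frames of the class, and the graphs and curves close to them, are called *tame*. A fixed surface has the structure containing its fixed frames. A homeomorphism is *tame* if it respects the structures. Every tame frame is the image of a fixed frame on a fixed surface under a tame homeomorphism.

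If $\chi(Z)<0$, give $\operatorname{Int}Z$ a complete hyperbolic metric of finite area. A *net* is a frame which is a union of simple closed geodesics. Every frame is close to a net containing any given short curves. By 1.1, coherent nets are coherent as they lie. When general position is needed we make a small perturbation creating no bigons. We note:

$(*)$ *Two arcs of simple closed geodesics which lie in a disk cross at most once. If they lie in a once-punctured disk they cross at most twice, and if twice then with opposite signs.*

Indeed, with the puncture at infinity, the relevant lifts of one geodesic are semicircles lying side by side.

**1.2 Lemma.** *Let $X$ be a tame net.*

*(1) If the graph $I$ lies in a tame net, then $X(I)$ is tame. In particular the union of two disjoint tame multicurves is tame.*

*(2) For any geodesic multicurve $c$, the frame $X(c)$ induces a tame structure on each component of $Z-c$, and on any surface obtained from it by capping boundary components. This structure does not depend on $X$. If $c$ is tame, it is induced by any tame frame containing $c$.*

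*Proof.* Join $X$ to another tame net by a chain $Y_0,\dots,Y_r$ of coherent nets. Then $Y_0(I),\dots,Y_r(I)$ is a chain of coherent frames containing $I$. For (1) choose $Y_r\supset I$. For (2) take $I=c$, and restrict the chain to a component, pushing its boundary inward. ∎

**1.3 Lemma.** *(1) All homeomorphisms of an annulus, a pair of pants, a torus, or a one-holed torus are tame.*

*(2) A tame homeomorphism of a fixed subsurface $W\subset Z$ which fixes $\partial W$ extends by the identity to a tame homeomorphism of the fixed surface $Z$.*

*(3) A tame, orientation preserving homeomorphism of a fixed closed surface is isotopic to the extension of a tame homeomorphism of the complement of a disk.*

*Proof.* (1) The first two surfaces have no curves. In the others every frame is close to a pair of straight closed lines.

(2) Given coherent frames of $W$, add $\partial W$ and a fixed graph filling the complement, and apply 1.1(3). Two frames of $Z$ which extend the same frame of $W$ in this way are close, up to twists along $\partial W$. A frame is coherent with its image under any powers of twists along disjoint short curves. So chains extend.

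(3) Take a chain from a fixed $G$ to $h(G)$, with consecutive terms in coherent position, and a point $p$ off all of them. It is also a chain of frames in $Z-p$. Move $h(p)$ to $p$ along a path crossing $h(G)$ boundedly often. ∎

**2. Tame curves.** In this section $Z$ is fixed and $\xi(Z)\ge1$. Curves are taken to be geodesics.

**2.1 Lemma.** *Let $b_0,\dots,b_k$ be a path of bounded length in the curve graph, $X$ a net containing $b_0$, and $I$ a graph lying in some net. Then one of the following holds.*

*(a) Every $b_i(I)$ is a frame, and their union with $X(I)$ has boundedly many edges.*

*(b) For the least $i$ such that $b_i(I)$ is not a frame, the essential boundary curves of the subsurface filled by $b_i\cup I$ are short for $X(I)$.*

*Proof.* The unions $X(I)\cup b_0(I)$ and $b_i(I)\cup b_{i+1}(I)$ have boundedly many edges. By $(*)$, two geodesic graphs which cross a geodesic frame boundedly often cross each other boundedly often. So $X(I)\cup b_0(I)\cup\dots\cup b_i(I)$ has boundedly many edges as long as $b_0(I),\dots,b_{i-1}(I)$ are frames. ∎

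**2.2 Lemma.** *Suppose a tame homeomorphism $f$ takes a fixed curve $c$ to a curve near $c$. Then $f$ is the product of a fixed homeomorphism and boundedly many tame homeomorphisms of fixed connected subsurfaces with smaller $\xi$.*

*Proof.* Let $X_0\supset c$ be a fixed net, let $X$ be the net representing $f(X_0)$, and take a bounded path from $b_0=f(c)$ to $b_k=c$. Let $I$ grow from a point to all of $c$. The frames $X(I)$ are tame, and 2.1(b) always holds.

The subsurfaces filled by the $b_i\cup I$ increase, so they change boundedly often. Between changes the frames $X(I)$ have a common short curve, and across a change they are close. So $f(X_0)$ is joined to $X_0$ by a bounded sequence of tame frames in which consecutive terms share a short curve.

Write these frames as images of fixed frames. This expresses $f$ as a bounded product of fixed maps and of tame maps which preserve fixed curves. After composition with fixed maps, the latter preserve the complementary components and their boundary curves. Their restrictions are tame by 1.2(2). Finally, collect the fixed factors by conjugating. ∎

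The curve graph is Gromov hyperbolic [MM1]. We use the following criterion of Masur and Schleimer, in the form [Bw; 3.1]. Suppose each pair of vertices $a,c$ of a graph lies in a connected subgraph $L(a,c)$. Suppose that $L(a,c)$ has uniformly bounded diameter when $a,c$ are adjacent, and always lies in a uniform neighborhood of $L(a,b)\cup L(b,c)$. Then the graph is hyperbolic, and $L(a,c)$ is at uniformly bounded Hausdorff distance from any geodesic $[a,c]$.

**2.3 Lemma.** *If $a$ and $c$ are tame, every vertex of $[a,c]$ is near a tame curve. For any $a$ and $c$, a curve which is the union of an arc of $a$ and an arc of $c$ is near $[a,c]$.*

*Proof.* Let arcs $a'\subset a$ and $c'\subset c$ meet in exactly three points. By $(*)$, $a'\cup c'$ carries a curve running boundedly often along its edges. Let $L(a,c)$ consist of $a$, $c$, and all these curves.

For a given $c'$, any two choices of $a'$ give near curves. Letting $c'$ grow one crossing at a time shows that a uniform neighborhood of $L(a,c)$ is connected.

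Let $b$ be a third curve. If it meets each of $a',c'$ at most twice, it is near the curve they carry. Otherwise take a minimal arc $b'\subset b$ meeting one of them, say $a'$, three times. Then $a'\cup b'\cup c'$ has boundedly many edges, so the curves carried by $a'\cup c'$ and $a'\cup b'$ are near. Thus the criterion applies.

If $X\supset a$ is a tame net and $c$ is tame, the curve carried by $a'\cup c'$ is short for the tame frame $X(c')$. This proves the first statement. For the second, prolong the arc of $a$ to a third crossing with the arc of $c$. If there is none, the curve is near $a$. ∎

**2.4 Lemma.** *Let $\sigma$ be a fixed free involution of $Z$. If a tame curve $a$ is near $\sigma(a)$, there is a $\sigma$-invariant tame frame whose short curves are near $a$.*

*Proof.* Make $\sigma$ an isometry. Take a tame net $X\supset a$, a bounded path from $a$ to $\sigma(a)$, and a fixed curve $c$. Apply 2.1 to $I=K\cup\sigma(K)$, where $K$ shrinks from all of $c$ to a point. Whenever (b) holds, the short curves of $X(I)$ are near $a$.

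If (b) holds at the start, then $a$ is near $c$, and any fixed invariant frame will do. Otherwise consider the passage from (a) to (b). Just before it, $a(I)\cup\sigma(a(I))$ is an invariant frame close to the tame frame $X(I)$. It is therefore close to $X(I)$ just after the passage. ∎

The next lemma says that tameness is coherence in boundedly many stages.

**2.5 Lemma.** *Let $X$ be a tame net, $c$ a tame curve, and $I_t$ a continuous increasing family of arcs of $c$. There is a set of boundedly many exceptional times with the following property. If $[s,t]$ contains none of them, then every arc $x$ of a curve of $X$ whose interior misses $I_s$ is coherent with $I_t$, as they lie. In particular $X(I_s)$ and $X(I_t)$ are coherent.*

*Proof.* This is clear for a net containing $c$. So we assume it for a net $Y$ and prove it for a net $X$ coherent with $Y$. Subdivide both as in the definition of coherence. It suffices to treat arcs $x$ in a single edge $x_0$ of $X$.

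Call a region of $Z-(x_0\cup Y)$ *ordinary* if it is a square whose sides lie alternately in $x_0$ and in the interiors of edges of $Y$. Let $\Gamma$ be the union of the sides of the other regions. By an Euler characteristic count, $\Gamma$ has boundedly many edges.

The two $x_0$-sides of an ordinary square are oriented in parallel, by coherence. Since $c$ makes no bigons with $x_0$ or $Y$, each arc of $c-\Gamma$ crosses $x_0$ always in the same direction. If $c$ misses $\Gamma$ we are done.

Otherwise the arcs of $c-\Gamma$ fall into boundedly many *bands* of parallel arcs. The edge $x_0$ and the curves of $Y$ meet a band in *ties*, that is, arcs crossing all its strands. We count the ends of a band as ties. To the exceptional times for $Y$ add, for each band, the first time at which $I_t$ contains one of its strands.

Suppose $[s,t]$ avoids these times. Apart from its two end pieces, $I_t$ lies in bands having a strand in $I_s$. Every tie of such a band meets $I_s$. So a tie in $x_0$ which meets $x$ contains an endpoint of $x$, and there are at most four of these. The end pieces of $I_t$ are coherent with $x_0$. It remains to treat a subarc $x'$ of $x$ lying in one tie.

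If the band has a tie in $Y$, slide $x'$ along the band to an arc $y'\subset Y$. This matches their crossings with $c$, preserving both orders and the relative signs. It preserves membership of $I_s$ and of $I_t$, with at most two exceptions for each. So the assertion for $y'$ gives it for $x'$.

If the band has no tie in $Y$, then $x'$ lies in a region of $Z-Y$. By $(*)$ it is a union of boundedly many arcs, each crossing one parallel family of arcs of $c-Y$. Slide each of these to $Y$ and argue as before. ∎

**2.6 Lemma.** *If $Z$ is planar, any two tame curves are near.*

*Proof.* It suffices to compare the short curves of coherent nets $X$ and $Y$. Subdivide them as in the definition, let $y_1,\dots,y_m$ be the edges of $Y$, and put
$$G_j=X(y_1\cup\dots\cup y_j).\tag{1}$$
Then $G_0=X$, and $G_m$ is close to $Y$. All but boundedly many crossings of $G_{j-1}$ with $G_j$ lie on $y=y_j$, which crosses each edge of $G_{j-1}$ with constant sign.

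If $G_{j-1}$ and $G_j$ are not close, take a minimal arc $y'\subset y$ with both ends on one edge $x\subset X$ of $G_{j-1}$. Let $x'\subset x$ join these ends. By $(*)$, $e=x'\cup y'$ is nontrivial and nonperipheral.

Since $Z$ is planar, $e$ separates. The arc $y$ comes from one side of $e$, runs along $y'$, and leaves on the other side. It can cross $x'$ only from the first side to the second, so it has no other crossing with $x'$. Hence $e$ is short for both $G_{j-1}$ and $G_j$. ∎

**3. Compression bodies.** Let $C$ be obtained from $Z\times[0,1]$ by attaching 2-handles to $Z\times0$ and filling in spheres. Its *top* is $Z=Z\times1$, and its *bottom* is the surgered copy of $Z\times0$. We assume that no component of $\partial Z$ bounds a disk in $C$. A *meridian* is a curve in $Z$ bounding a disk in $C$.

**3.1 Lemma.** *Let $D,E$ be meridians in minimal position.*

*(1) There are meridians $D=\gamma_0,\gamma_1,\dots,\gamma_l$, each disjoint up to isotopy from the next, and the last from $E$. For $i\ge1$, $\gamma_i$ is the union of an arc $I_i\subset D$ and an arc of $E$, and $I_1\supset I_2\supset\cdots$.*

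*(2) Every vertex of $[D,E]$ is near a meridian.*

*(3) If $D$ is tame, then any tame curve $a$ near $E$ is near a tame meridian.*

*Proof.* Let disks $\Delta_0$ and $\Delta_E$ bounded by $D$ and $E$ meet in arcs. Given $\Delta_i\subset\Delta_0$, choose among the arcs in its interior one which is outermost in $\Delta_E$. It cuts off a disk $\Delta'\subset\Delta_E$. It also cuts off a disk $\Delta_{i+1}\subset\Delta_i$ not containing the previous arc.

Put $\gamma_{i+1}=\partial(\Delta_{i+1}\cup\Delta')$. This is a surgery of $\gamma_i$, and it is nontrivial because there are no bigons. This proves (1), and (2) follows from 2.3.

For (3), apply 2.1 with $I=I_i$ to a bounded path from $a$ to $E$ and a tame net $X\supset a$. In case (a), $\gamma_i$ is short for $X(I_i)$, so it is tame. In case (b), 2.1 applied to the reversed path shows that $\gamma_i$ is near $a$. Take the last $i$ for which (a) holds, or $i=0$ if there is none. ∎

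Now suppose that the top and the bottom of $C$ have tame structures. For a tame multicurve $\mathcal D$ of meridians, let $C_{\mathcal D}$ result from cutting along its disks and discarding balls. The top $Z_{\mathcal D}$ of $C_{\mathcal D}$ has a tame structure by 1.2(2).

We make a definition by induction on $-\chi(Z)$. The multicurve $\mathcal D$ is *good* if all components of $C_{\mathcal D}$ are tame. The body $C$ is *tame* if it has a good multicurve, or if it is a product whose two tame structures agree. A fixed compression body is tame.

**3.2 Proposition.** *In a tame compression body every tame multicurve of meridians is good.*

*Proof.* We induct on $-\chi(Z)$. The case of a solid torus is trivial.

*Step 1. If $\mathcal D\subset\mathcal D'$ are tame, then one is good if and only if the other is.* A tame frame containing $\mathcal D'$ shows that cutting in two steps induces the same structure as cutting at once. So if $\mathcal D'$ is good, $\mathcal D$ is good by definition. The converse is the inductive hypothesis for $C_{\mathcal D}$.

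*Step 2. If a good meridian $D$ is coherent with a tame frame $Y$ containing a meridian $E$, then $E$ is good.* By 1.1(2) we may assume that the rest of $Y$ meets $E$ in a single point $v$. Start with $\mathcal D=\{D\}$.

While $\mathcal D$ meets $E$, the disk bounded by $E$ has at least two outermost half-disks. So there is an outermost arc $w\subset E$ missing $v$, with its ends on a component $D_0$ of $\mathcal D$. Replace $D_0$ by the two curves $D_1,D_2$ obtained by surgery along $w$, and discard trivial and duplicate curves. This *move* reduces $\#(\mathcal D\cap E)$.

The arcs parallel to $w$ miss $Y$. Thus the crossings of each new curve with $Y$ form a cyclic subsequence of those of $D$. So every $\mathcal D$ which occurs is coherent with $Y$, with one bound, and is tame.

The curves $D_1,D_2$ are parallel in the surface surgered along $\mathcal D$. Call the move *idle* if they are trivial there. Any other move compresses $Z_{\mathcal D}$. So there are boundedly many other moves, and they preserve goodness by Step 1. It remains to consider a run of idle moves, of any length, from $\mathcal D$ to $\mathcal D^*$. Such a run identifies $C_{\mathcal D}$ with $C_{\mathcal D^*}$ relative to the bottom. We must show that the structures on their tops agree.

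By 1.1(3) there is a graph $G\subset Z-\mathcal D$, coherent with $Y$, which is a tame frame on each component of $Z_{\mathcal D}$. We carry $G$ through the run. A move in a discarded sphere does not affect it.

In any other idle move one of $D_1,D_2$ bounds a disk $\Delta$ in the current surgered surface which contains the other. The graph $G$ meets $\partial\Delta$ only in the arc parallel to $w$. By an isotopy of the surgered surface, push $G\cap\Delta$ into a thin strip just outside this arc. The strip misses $Y$, so this only deletes crossings of $G$ with $Y$.

At the end of the run, $G\cup\mathcal D^*$ is still coherent with $Y$, and hence is tame. So $G$ also represents the structure of $Z_{\mathcal D^*}$, as required.

The last $\mathcal D$ is therefore good and disjoint from $E$, and Step 1 applies.

*Step 3.* By Step 1 there is a good meridian $D$, and it suffices to show that each tame meridian $E$ is good. Take a tame net $X\supset E$ and the sequence of 3.1(1). We may assume that $\gamma_i$ lies in the tame frame $X(I_i)$. By 2.5 the indices fall into boundedly many intervals, in each of which the first and last frames are coherent. Step 2 carries goodness through an interval, and Step 1 carries it to the next. ∎

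**3.3 Corollary.** *Let $C$ be fixed and $E$ a tame meridian. There is a tame change of coordinates on the top which makes $E$ fixed and has the following effect. Relative to its boundary, $C$ is now obtained from a fixed manifold by tame regluings along fixed, disjoint surfaces, each with smaller $\xi$ than $Z$.*

*Proof.* Take tame coordinates in which a good multicurve, at first $E$, is fixed. Then $C$ is the union of a fixed compression body and $C_E$. Repeat this in the components of $C_E$ until only products remain. Each change of coordinates is a tame regluing along a compressed surface. So is the identification with the bottom made by each final product. ∎

**4. Models.** In this section and the next, $M$ is either a closed hyperbolic 3-manifold, or the product of $[0,1]$ with a closed surface of genus at least two. In the second case a tame structure on $\partial M$ is given. A *model* of $M$ consists of the following.

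- A fixed compact, orientable 3-manifold $N$ with $\partial N=R\sqcup T$, where $T$ is a union of tori.
- A fixed properly embedded surface $Z\subset N$, with $\partial Z$ essential in $T$, whose components have $\xi\ge1$.
- A tame, orientation preserving homeomorphism of each component of $Z$, fixing its boundary.
- A slope, not necessarily fixed, on each torus of $T$.
- A homeomorphism to $M$, tame on $R$, from the manifold obtained by regluing along $Z$ and filling $T$.

Every torus in $M$ compresses. So it bounds a solid torus, or else it bounds a knot exterior which lies in a ball and whose meridian bounds a disk outside it. In either case one side is *replaceable*: it can be replaced by a solid torus without changing $M$.

We may therefore be less strict when constructing a model. Boundary curves of $Z$ in the interior of $N$ can be drilled out. Regluing along a sphere or a disk does nothing, and regluing along an annulus or a pair of pants only changes slopes. A torus of $Z$ becomes a torus of $T$ when its replaceable side is discarded. Conversely, we may shrink $Z$ away from $T$ by deleting a collar.

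**4.1 Lemma.** *If $M$ is closed and $phg(M)$ is bounded, then $M$ has a model.*

*Proof.* In a positive diagram of fixed genus, choose a minimal complete set of meridians on each side. By 1.1(3) these lie in coherent frames. Each handlebody, with its frame, is homeomorphic to a fixed one, and the gluing map is then tame. ∎

Let $P$ be $N$ cut along $Z$. Each component of $Z$ has two *sides* in $\partial P$. We compare models by the following quantities, in order:

1. the list of the numbers $\xi$ of the components of $Z$, arranged in decreasing order and compared lexicographically;
2. the number of tori in $T$;
3. the maximal number of disjoint, nonparallel incompressible tori in $P$.

These values are well ordered. **From now on the model is minimal.** A torus of $T$ which misses $Z$ is called *free*.

**4.2 Lemma.** *$P$ is irreducible. No component of $\partial Z$ bounds a disk in $P$ or is a filling slope. Free tori are incompressible in $P$, and their slopes are not fixed.*

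*Proof.* An essential sphere in $P$ bounds a ball in $M$ which contains part of $Z\cup T$. Replacing this by a fixed ball gives a smaller model. A fixed slope on a free torus could be filled in. If a component of $\partial Z$ bounds a disk, in $P$ or in a filling solid torus, we shrink $Z$ and cap that component off. This lowers $\xi$ and keeps the gluing tame. Finally, a compressible free torus would make $N$ a solid torus. ∎

Remove from $P$ a maximal compression body on each side, and call the rest $P_0$. It is unique up to isotopy (cf. [Bn]). Apart from handlebody components, $P$ is recovered from $P_0$ by adding collars and 1-handles. Let $B\subset\partial P_0$ be the union of $R$ and the bottoms. Then $B$ is incompressible, and we regard an incompressible side as a component of $B$. Let $\hat P$ be the double of $P_0$ along $B$. It is irreducible, and its boundary consists of tori.

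For a surface $\Sigma$, let $\chi_-(\Sigma)$ be the sum of $\max(0,-\chi)$ over its components. Let $\ell(c,\Sigma)$ be the least number of crossings with $\Sigma$ in the free homotopy class of a loop $c$. A fixed loop $c\subset\hat P$ is *controlled* if there is a constant $K$ such that
$$\ell(c,\Sigma)\le K\chi_-(\Sigma)$$
for all two-sided incompressible surfaces $\Sigma\subset\hat P$.

**4.3 Lemma.** *In the torus decomposition of $\hat P$, every loop in a hyperbolic piece is controlled. So is the regular fiber of a Seifert piece whose base orbifold has negative Euler characteristic.*

*Proof.* Let $\Sigma$ meet the decomposing tori minimally. In a Seifert piece it is vertical or horizontal. In the horizontal case its degree over the base is proportional to its Euler characteristic.

In a hyperbolic piece, discard boundary parallel components and straighten a triangulation of the rest. The result has area at most a constant times $\chi_-(\Sigma)$. By the coarea formula, some parallel copy of $c$ in a fixed tube meets it at most a constant times that often. This bounds the translation length of $c$ on the tree dual to $\Sigma$, which is $\ell(c,\Sigma)$. ∎

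**4.4 Lemma.** *(1) Each free torus contains a controlled curve whose intersection number with the filling slope is unbounded.*

*(2) Let $B_1$ be a component of $R$ or an incompressible side. Either $B_1$ contains a controlled curve, or $B_1$ is, up to a collar, a horizontal boundary component of an $I$-bundle $J\subset P_0$ with horizontal boundary in $B$.*

*(3) If in (2) $B_1$ is a side of a component $Z_1$ and $J$ is a product, then the other end of $J$ is the other side of $Z_1$.*

*Proof.* Put the decomposing tori in minimal position with $B$.

(1) Let $H$ be the piece containing the free torus $T_0$. If $H$ is hyperbolic, use 4.2 and 4.3. Suppose it is Seifert fibered. Note that $M$ is not a filling of a Seifert manifold.

If the base is Euclidean, it follows that the component of $P_0$ containing $T_0$ is $T_0\times[0,1]$, with its other end in $B$. Take a one-holed torus in that end which misses the 1-handles. Every orientation preserving mapping class of $T_0$ can be supported there. By 1.3 we can then make the slope fixed at the cost of a tame change of gluing. This contradicts 4.2.

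So the fiber $h$ is controlled. Suppose its intersection number with the slope is bounded. Since $B$ misses $T_0$, it is vertical in $H$. Let $H'$ be the component of $H\cap P_0$ containing $T_0$.

If $H'$ meets $\partial P_0-T_0$, there is a vertical annulus from $T_0$ to $B$ or to another free torus. Twisting along it makes the slope on $T_0$ fixed. At the other end it changes a slope, or it changes a gluing or the coordinates on $R$ by a tame map. This again contradicts 4.2.

Otherwise the remaining boundary tori of $H'$ are interior to $P$, incompressible, and not parallel to $T_0$. Consider them in turn, replacing the side away from $H'$ by a solid torus whenever this is possible. As $M$ is not a filling of $H'$, at one of them the side containing $H'$ is replaceable. Discarding that side raises neither of the first two complexities and lowers the third. This proves (1).

(2) The tori cut $B_1$ into parts. A part in a hyperbolic piece has negative Euler characteristic, so it contains a curve of $B_1$, which is controlled. The core of a vertical annulus is controlled if the base has negative Euler characteristic. An essential annulus in the twisted $I$-bundle over the Klein bottle is horizontal in one of the two fibrations.

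So if $B_1$ has no controlled curve, all its parts except collars of $\partial B_1$ are horizontal in Seifert pieces. Horizontal surfaces cut these pieces into $I$-bundles, which fit together along vertical annuli to form $J$.

(3) If the other end comes from the other side of $Z_1$, then it is all of that side, by Euler characteristic and genus. Otherwise we push the gluing map of $Z_1$ through $J$ to the other end. If $B_1$ has boundary, we first slide the feet of the 1-handles out of that end. If $B_1$ is closed, we collect them in a disk and use 1.3(3). By 1.3(2) this makes a tame change on $R$ or on another component of $Z$. It eliminates $Z_1$, contrary to minimality. ∎

Regard a component $Z_1$ of $Z$ as lying in $M$. Its two sides give it two sets of coordinates, with the same tame structure. In the situation of 4.4(3), $Z_1$ is a fiber of a submanifold, with tame monodromy $\mu$. We then call a curve $a$ *anchored* if it is near $\mu(a)$. In all other cases $a$ is *anchored* if it satisfies the appropriate one of the following conditions on each side.

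- (i) The side is compressible, and $a$ is near a meridian.
- (ii) The side is incompressible and has a controlled curve, and $a$ is near that curve.
- (iii) The side is of neither kind, so it bounds a twisted $I$-bundle with involution $\sigma$, and $a$ is near $\sigma(a)$.

**4.5 Proposition.** *A minimal model has no anchored curve.*

*Proof.* Suppose $a\subset Z_1$ is anchored. We first make $a$ tame.

In the fibered case take a fixed curve $c$. An isometry $\mu$ of a hyperbolic graph which moves some vertex a bounded distance also moves a midpoint of $[c,\mu(c)]$ a bounded distance. This midpoint is near a tame curve by 2.3.

In the other cases choose, for each side, a curve $a^\pm$ which is fixed in its coordinates and satisfies its condition. The condition then holds along $[a,a^\pm]$, by 3.1(2) in case (i) and by hyperbolicity in case (iii). So a center of the triangle $a,a^-,a^+$ is anchored. It is near $[a^-,a^+]$, and hence near a tame curve.

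Next we change coordinates tamely so that $a$ is near a fixed curve on both sides. In case (ii) there is nothing to do. In case (i) we use 3.1(3) and 3.3. This introduces new gluing surfaces, all with smaller $\xi$ than $Z_1$.

In case (iii), the frame given by 2.4 projects to a frame on the base of $J$. There are finitely many of these up to homeomorphism. So a homeomorphism of $P$ supported in $J$, and tame on the side, makes the frame fixed. In the fibered case take a tame homeomorphism carrying a fixed curve to $a$, and extend it over the product $J$.

Now 2.2 applies to the gluing map of $Z_1$. Perform its factors on parallel copies of $Z_1$, and absorb the fixed factor into $N$. We have replaced $Z_1$ by finitely many surfaces with smaller $\xi$, contrary to minimality. ∎

**5. Incompressible surfaces.** We continue with a minimal model.

**5.1 Proposition.** *Let $F\subset M$ be a connected, two-sided, incompressible and $\partial$-incompressible surface with $\chi(F)\le0$ and $\chi(F)$ bounded. Then $F$ can be isotoped to miss the filling solid tori and to meet $Z$ only in peripheral circles.*

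*Proof.* Let $F$ meet the solid tori in $m$ meridian disks whose boundaries meet $\partial Z$ minimally. Call the arcs and the nontrivial, nonperipheral circles of $F\cap Z$ *essential*, and let $k$ be their number. Minimize $(m,k,\#(F\cap Z))$ lexicographically.

The usual disk exchanges show that $F\cap Z$ has no trivial circles. They also show that $Q=F\cap P$ is incompressible and has no $\partial$-compression toward $R$. In any position with $m$ minimal, no arc of $F\cap Z$ is trivial in $Z$. For an outermost trivial arc would join consecutive meridians and guide an isotopy lowering $m$ by two.

*The count.* Let $\hat Q$ be the double of $Q$ along its intersection with $R$ and the sides. Put $e=\chi_-(\hat Q)$. We have $\chi(\hat Q)=2(\chi(F)-m)$. By 4.2, each sphere or disk of $\hat Q$ contains a copy of an essential component, so there are at most $2k$ of them.

Let $m_0$ count the meridians on free tori. Every other meridian contains the end of an arc, so $m\le m_0+2k$. Hence
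$$e\le 2m_0+8k-2\chi(F).\tag{2}$$

*Boundary compressions.* Now $\partial$-compress $Q$ toward the sides as long as possible, obtaining $Q'$. This preserves incompressibility, and $\partial$-incompressibility toward $R$. Each step compresses the double, so $\chi_-$ of the double does not increase.

A component with $\chi<0$ in the double undergoes $O(|\chi|)$ steps, and one with $\chi=0$ undergoes at most one. Thus only $O(e+k)$ steps alter an essential component of the *trace* of the surface on a side.

Choose a complete system of compressing disks for the sides meeting $Q'$ minimally. By the usual innermost circle and outermost arc surgeries, it misses $Q'$. So after an isotopy, and ignoring disks, we may regard $Q'$ as lying in $P_0$. Discard the spheres and disks from its double. What remains is an incompressible surface $\Sigma\subset\hat P$ with $\chi_-(\Sigma)\le e$.

For a loop $c\subset B$, the number $\ell(c,\Sigma)$ equals the geometric intersection number of $c$ with the trace of $Q'$. Indeed, suppose an arc of $c-Q'$ is homotopic into $\Sigma$ relative to its ends. Folding $\hat P$ onto $P_0$, we find it homotopic to an arc in $Q'$. The double of that arc is trivial in $\hat P$, hence in $\Sigma$. So the original arc is homotopic in $B$ into the trace.

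*Free tori.* No component of $\Sigma$ meeting a free torus is a boundary parallel annulus, for otherwise $F$ would be a sphere. So these components are $\partial$-incompressible. For a curve $c$ on a free torus, $\ell(c,\Sigma)$ is therefore the number of meridians on that torus times the intersection number of $c$ with the slope. By 4.4(1), $m_0\le\epsilon e$ with $\epsilon\to0$. With (2) this gives
$$e=O(k+1).$$

*The conclusion.* Suppose $k>0$. Let $Z_1$ be the component of $Z$ with the greatest number $k_1$ of essential components. Then $e+k=O(k_1)$. Let $a\subset Z_1$ be a curve near these components. We show that $a$ is anchored.

The $\partial$-compressions can be realized by an isotopy of $F$ which pushes saddles into collars of the sides. Each intermediate trace on a side of $Z_1$ is then the intersection of $F$ with a parallel copy of $Z_1$. By minimality it has at least $k_1$ essential components. So it has a parallel family of at least $\delta k_1$ of them, where $\delta>0$ is fixed.

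A step alters at most two components, and successive traces are disjoint up to isotopy. Thus during any $\lceil\delta k_1/2\rceil$ steps which alter essential components, the trace moves a bounded distance in the curve graph. There are only $O(k_1)$ such steps. Hence the traces of $Q'$ on both sides of $Z_1$ are near $a$.

On a compressible side the trace misses a meridian, which gives (i). A controlled curve meets the trace $O(k_1)$ times, so it meets one of its essential components boundedly often. This gives (ii).

In case (iii), let the trace have $\kappa$ essential components, and take a curve $b$ meeting each of them boundedly often. Since $\sigma(b)$ is homotopic to $b$ in $P_0$, it too meets the trace $O(\kappa)$ times. So both $b$ and $\sigma(b)$ are near $a$. The fibered case is the same: choose $b$ on the side whose trace has fewer essential components, and carry it across $J$.

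This contradicts 4.5, so $k=0$. Then $e$ is bounded, so $m_0=0$ and $m=0$. ∎

**5.2 Corollary.** *If a product $M=F\times[0,1]$ has a model, then the tame structures on its two ends agree.*

*Proof.* Take a minimal model, with $R=R_0\cup R_1$. Apply the proof of 5.1 to an annulus $\gamma\times[0,1]$. By 4.2, $Q$ consists of annuli, so $e=0$. A controlled curve in $R_0$ would therefore miss every $\gamma$, which is absurd.

By 4.4(2), the component of $P_0$ containing $R_0$ is an $I$-bundle $J$ over a closed surface. The annulus of $Q$ containing $\gamma$ has no $\partial$-compression, and so it lies in $J$. Its other end is in a closed component of $B$, and so is not a peripheral circle of $Z$. Hence that end lies in $R_1$. Therefore $\partial J=R$, and $N=J$ is a fixed product. ∎

**6. Surface bundles.** In the language of section 1, $cl(\phi)$ is bounded if and only if $\phi$ preserves some tame structure on $F$.

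**Proof of Theorem C.** Suppose $phg(M)$ is bounded, where $M=M(\phi)$. This manifold is hyperbolic, by Thurston's theorem. Take a minimal model and shrink $Z$ by a collar. Let $N'$ be the complement in $N$ of a neighborhood of the shrunken $Z$. Then $N'$ is a fixed manifold lying in $M$, and by 5.1 we may assume that it contains a fiber $F$.

We use two facts from [T]. First, the function $\chi_-$ defines a seminorm on $H_2(N';\mathbb R)$, whose kernel is spanned by embedded spheres and tori. Second, a norm minimizing surface in the class of a connected fiber, without spheres or tori, is isotopic to that fiber.

The class of $F$ has bounded seminorm, so it is fixed modulo the kernel. Spheres and tori are null-homologous in $M$. So there is a fixed surface $F_0\subset N'$, without spheres or tori, which is homologous to $F$ in $M$ and has $\chi_-(F_0)\le\chi_-(F)$. It is isotopic to $F$.

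Cutting along $F_0$ gives a model of $F\times[0,1]$ in which both ends have the tame structure of the fixed surface $F_0$. By 5.2 the monodromy preserves this structure.

Conversely, let $G_0,\dots,G_r=\phi(G_0)$ be a chain of coherent frames. Refine it using the frames (1) from the proof of 2.6, whose construction did not use planarity. Orient the edges of each frame which lie in its arc $y_j$ consistently. Then the crossings of $G_{j-1}$ with $G_j$ fall into boundedly many *runs*, each consisting of consecutive crossings of one sign along an edge of $G_{j-1}$. We may assume that the frames are connected and that $r$ is even.

Cut $M$ into $r$ slabs $F\times[j,j+1]$, and drill the $j$th along vertical tubes at the vertices of $G_j$. The drilled even slabs, with the tubes of the odd slabs, form a handlebody. So does the rest of $M$. As meridian disks take the cross sections of the tubes and the vertical rectangles over the edges of the $G_j$. This gives a diagram of bounded genus whose crossings fall into boundedly many runs.

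A negative run can be removed with one handle, just as a single crossing is in [H]. Let the run lie on an arc $a$ of a curve $x$. Attach a handle at the ends of $a$, and send $x$ over it. Add to the system containing $x$ a curve which goes over the handle beside $x$ and returns backward along $a$. Add the belt circle of the handle to the other system. This is a stabilization, and the belt circle can be oriented so that all new crossings are positive. Hence $phg(M)$ is bounded. ∎

**Proof of Theorem B.** Give $F$ the singular flat metric in which $\phi$ stretches horizontally by $\lambda>1$ and shrinks vertically by $\lambda$.

Suppose the foliations are orientable. Take a frame $G$ with horizontal and vertical edges which miss the singular points. Then $\phi^n(G)$ is another such frame. A horizontal and a vertical segment always cross with the same sign. So the two frames are coherent, and Theorem C applies.

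Conversely, suppose $phg(M(\phi^n))$ is bounded along a sequence of exponents $n\to\infty$. Then $\phi^n$ preserves a tame structure. Let $c$ be a tame curve, so that $b=\phi^n(c)$ is also tame. Some flat geodesic representative of $c$ contains a saddle connection, which is neither horizontal nor vertical. Move $c$ and the structure by a power of $\phi$, so that $c$ contains a nonsingular segment $u$ of fixed length whose slope has absolute value between $1$ and $\lambda^2$.

For $0\le t\le n$ take nested segments $u_t\subset u$ of length $\lambda^{-t}|u|$. Transverse crossings of flat geodesics correspond to crossings of the hyperbolic geodesics, with the same signs and orders. So 2.5 applies. There is an integer interval $[p-q,p+q]\subset[0,n]$, with $q\to\infty$, which contains no exceptional time. Put
$$I=\phi^{-p}(u_{p+q}),\qquad y=\phi^{-p}(u_{p-q}),\qquad z=\phi^{n-p}(u).$$
Every subsegment of $z$ which misses $I$ is coherent with $y$. The length of $I$ tends to zero. The lengths of $y$ and $z$ tend to infinity, and their directions tend to the vertical and the horizontal respectively.

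The segment $z$ cannot return to $I$ within bounded length. A return would give an essential loop of bounded length whose vertical variation tends to zero. But there are only finitely many classes of such bounded length, and each has positive intersection with the horizontal foliation. Hence there are subsegments of $z$ and of $y$, both of length tending to infinity, which cross with constant sign.

In the limit we get a horizontal and a vertical half-leaf which cross with constant sign. Both are dense. So in each small rectangle all strands of the horizontal half-leaf point the same way. This orients the horizontal foliation, and with it the vertical one. ∎

**7. Genus two.** The examples for Theorem A are unions of two twisted $I$-bundles.

Let $F$ have genus two, and let nonseparating curves $c_0,c_1,c_2$ cut it into two pairs of pants. There is a free, orientation reversing involution $\sigma_1$ which exchanges the pants, exchanges $c_0$ and $c_2$, and preserves $c_1$. Its quotient is the union of a Möbius band, covered by a neighborhood of $c_1$, and a one-holed Klein bottle.

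Let $\psi$ be supported in the four-holed sphere $F-(c_1\cup c_2)$ and be pseudo-Anosov there. Put $c_3=\psi^n(c_0)$. The curves $c_1,c_2,c_3$ form a decomposition of the same kind. Let $\sigma_2$ be a corresponding involution, exchanging $c_1$ and $c_3$ and preserving $c_2$. Let $J_i$ be the mapping cylinder of $F\to F/\sigma_i$, and put
$$M_n=J_1\cup_FJ_2.$$
This manifold is double covered by $M(f)$, where $f=\sigma_2\sigma_1$.

**7.1 Lemma.** $hg(M_n)\le2$.

*Proof.* Write $J_i=H_i\cup U_i$. Here the genus two handlebody $H_i$ lies over the one-holed Klein bottle, and the solid torus $U_i$ lies over the Möbius band.

The curve $c_2$ projects homeomorphically to a two-sided nonseparating curve in the first Klein bottle. Some proper arc crosses this curve once, and over the arc lies a disk of $H_1$ meeting $c_2$ once. Now $H_1\cap U_2$ is an annulus with core $c_2$, so $H_1\cup U_2$ is a handlebody of genus two. Symmetrically, so is $H_2\cup U_1$. ∎

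**Proof of Theorem A.** We have $f(c_0)=c_2$ and $f(c_1)=c_3$. Define $c_j$ for all integers $j$ by $c_{j+2}=f(c_j)$. The four-holed sphere $W_j=F-(c_j\cup c_{j+1})$ contains $c_{j-1}$ and $c_{j+2}$. The group generated by $\sigma_1$ and $\sigma_2$ permutes these configurations transitively. So the distance between $c_{j-1}$ and $c_{j+2}$ in the curve graph of $W_j$ is independent of $j$. It tends to infinity with $n$ [MM1].

We use two facts on subsurface projections of markings. They apply to frames, since every frame is close to a marking.

- If $W$ and $W'$ overlap, then a marking projects near $\partial W'$ in $W$, or near $\partial W$ in $W'$ [Be; 4.3].
- Two markings have projections more than a universal distance apart in only finitely many subsurfaces [MM2; 6.2].

Say that a frame is *before* $j$ if its projection to $W_j$ is near $c_{j-1}$, and *after* $j$ if it is near $c_{j+2}$. For large $n$ it cannot be both. By the first fact, it is after $j$ or before $j+1$. So a frame which is before $j$ is before all larger indices, and a frame which is after $j$ is after all smaller ones.

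A frame containing $c_1\cup c_2$ is after $0$ and before $2$. Hence the sequence $c_j$ is not periodic, and the $W_j$ take infinitely many values in each direction. By the second fact, every frame is before all sufficiently large $j$ and after all sufficiently negative $j$.

It follows that $f$ is pseudo-Anosov for large $n$. Indeed, a curve fixed by a power of $f$ would meet some $W_j$ essentially, and its projection would be near both $c_{j-1}$ and $c_{j+2}$. So $M(f)$ is hyperbolic. Then the Haken manifold $M_n$ is atoroidal, hence hyperbolic, and $hg(M_n)=2$.

Suppose that $phg(M_n)$ is bounded along a subsequence. Positive diagrams lift to covers [H; 3.1], so $phg(M(f))$ is bounded too. By Theorem C there is a frame $G$ such that $G$ and $f(G)$ lie in one tame structure.

Let $j$ be the largest index which $G$ is after. Then $G$ is before $j+2$. Replacing $G$ by its image under a power of $f$, we may assume that $j$ is $1$ or $2$. Then $G$ is after $1$, and $f^{-2}(G)$ is before $1$.

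These two frames lie in one tame structure. By 1.2(2) they induce the same tame structure on the planar surface $W_1$. By 2.6 their projections to $W_1$ are near. So $c_0$ is near $c_3$ in $W_1$, a contradiction. Thus $phg(M_n)\to\infty$. ∎

**8. Remarks.**

(1) Positive Heegaard genus can drop by an arbitrary amount in a double cover. Take a pseudo-Anosov $\phi$ whose foliations are nonorientable but have only even-pronged singularities [MS]. It lifts to a map $\tilde\phi$ of the unbranched double cover which orients them. By Theorem B, $phg(M(\tilde\phi^n))$ is bounded while $phg(M(\phi^n))\to\infty$.

(2) Our lower bounds are not effective. Lifting a diagram shows that $phg(M(\phi^n))$ grows at most linearly. We do not know whether the growth is linear in the nonorientable case.

(3) The proof uses an incompressible surface. We expect that $phg$ also tends to infinity for two handlebodies glued by high powers of a generic pseudo-Anosov map. To prove this by our method one would need a version of 5.1 for strongly irreducible surfaces.
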